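# Global shape dynamics of point vortices on the sphere and the exact stability range of the tetrahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsawa wrote the shape dynamics of $N$ point vortices on the sphere as a constrained Hamiltonian system in $(N-1)^2$ variables, valid when no two vortices are antipodal. We give an explicit unconstrained Hamiltonian system in $2N-3$ variables, the least possible number, valid for all collision-free configurations. We determine all its symplectic leaves and Casimirs. We then decide the Lyapunov stability of the regular tetrahedron for every choice of circulations. Some tetrahedra with circulations of mixed sign are stable, so Ohsawa's sufficient condition is not necessary. We also prove stability and instability criteria for octahedra with six independent circulations.

## 1. Introduction and results

Let $N\ge3$, let $\Gamma_1,\dots,\Gamma_N$ be nonzero circulations, and put $\Gamma=\sum_i\Gamma_i$. After rescaling length and time, the vortex equations on the unit sphere are

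$$
\dot x_i=\sum_{j\ne i}\Gamma_j\frac{x_j\times x_i}{s_{ij}},\qquad s_{ij}=|x_i-x_j|^2. \tag{1}
$$

They are defined on $M=\{x\in(S^2)^N: x_i\neq x_j \text{ for } i\ne j\}$. They have the form $\dot f=\{f,H\}$, where

$$
\{f,g\}=\sum_i\frac1{\Gamma_i}\,x_i\cdot(\nabla_if\times\nabla_ig),\qquad H=-\frac12\sum_{i<j}\Gamma_i\Gamma_j\ln s_{ij}. \tag{2}
$$

The group $SO(3)$ acts freely on $M$, with momentum map $J=\sum_i\Gamma_ix_i$. The *shape space* $\mathcal S=M/SO(3)$ is a Poisson manifold with the Casimir

$$
C=|J|^2=\Gamma^2-\sum_{i<j}\Gamma_i\Gamma_js_{ij}.
$$

The induced flow on $\mathcal S$ is the *shape dynamics*. Throughout, *stable* means Lyapunov stable in $\mathcal S$, so perturbations may change $C$.

### Previous results

**Reduction.** Borisov and Pavlov [2] found a Poisson bracket in $N(N^2-1)/6$ distances and volumes. Pekarsky and Marsden [10] described the quotient and its leaves for $N=3$.

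The main theorem of Ohsawa [8] uses $(N-1)^2$ variables, of which $N(N-1)/2$ remain after his constraints are imposed. It provides a family of Casimirs $C_j$, and it excludes configurations with an antipodal pair.

On a level set $C>0$, Borisov, Kilin and Mamaev [1] gave $2N-4$ canonical variables, namely the lengths of the partial sums $\Gamma_1x_1+\dots+\Gamma_kx_k$ and conjugate dihedral angles. These break down when a partial sum is parallel to the next vortex.

**Stability.** The regular tetrahedron and octahedron are relative equilibria for all circulations [3]. Both are stable for identical vortices [4]; see also [7]. Symmetric families built from rings of identical vortices are treated in [5, 6]. In particular, the tetrahedron with circulations $(\kappa,1,1,1)$ is stable for $\kappa>0$ and unstable for $\kappa<0$ [6].

To my knowledge, the best result without symmetry is Ohsawa's [8]: the tetrahedron is stable if all circulations have the same sign. He suggested that this condition may be necessary, and proposed extending the result to other Platonic solids.

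### New results

Rotate a configuration so that $x_N$ is the north pole. For $k<N$, let $z_k=(x_k^1+\mathrm ix_k^2)/(1-x_k^3)$ be the stereographic coordinate of $x_k$. Define

$$
h=\frac1{|z_2-z_1|^{2}},\qquad a=\frac{-z_1}{z_2-z_1},\qquad w_k=\frac{z_k-z_1}{z_2-z_1}. \tag{3}
$$

Thus $w_1=0$ and $w_2=1$. Put

$$
m_k=h+|w_k-a|^2\quad(k<N),\qquad m_N=1.
$$

Using Wirtinger derivatives, with sums over $3\le j\le N-1$, define

$$
\begin{aligned}
Y_1&=h\partial_h+(a-1)\partial_a+\textstyle\sum_j(w_j-1)\partial_{w_j},\\
Y_2&=-h\partial_h-a\partial_a-\textstyle\sum_jw_j\partial_{w_j},\\
Y_k&=\partial_{w_k}\qquad(3\le k\le N-1),\\
Y_N&=(2a-1)h\partial_h+a(a-1)\partial_a-h\partial_{\bar a}+\textstyle\sum_jw_j(w_j-1)\partial_{w_j}.
\end{aligned}
$$

**Theorem 1 (global minimal shape dynamics).** The functions $(h,a,w_3,\dots,w_{N-1})$ give a diffeomorphism from all of $\mathcal S$ onto the open set

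$$
\mathcal D=\{h>0,\ a\in\mathbb C,\ w_3,\dots,w_{N-1}\in\mathbb C\setminus\{0,1\}\text{ distinct}\}\subset\mathbb R^{2N-3}.
$$

In these coordinates,

$$
\{f,g\}=\frac{\mathrm i}{2h}\sum_{k=1}^N\frac{m_k^2}{\Gamma_k}\left(Y_kf\;\overline Y_kg-\overline Y_kf\;Y_kg\right), \tag{4}
$$

and $H$ and $C$ are obtained by substituting

$$
s_{ij}=\frac{4h|w_i-w_j|^2}{m_im_j},\qquad s_{iN}=\frac{4h}{m_i}\qquad(i,j<N). \tag{5}
$$

In particular, the equations of motion are rational. Fewer than $2N-3$ continuous real variables cannot distinguish shapes, even locally.

**Theorem 2 (leaves and Casimirs).**

(a) Every nonempty level set of $C$ in $\mathcal S$ is a single symplectic leaf, with exactly one exception. If $N=4$ and the circulations are proportional to a permutation of $(1,1,1,-1)$, then $\{C=0\}$ consists of two leaves. The leaves have dimension $2N-4$ for $C>0$ and $2N-6$ for $C=0$.

(b) Every Casimir on $\mathcal S$ is a function of $C$. In particular, Ohsawa's Casimirs are

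$$
C_j=\Big(\frac{\Gamma+\sqrt C}2\Big)^j+\Big(\frac{\Gamma-\sqrt C}2\Big)^j.
$$

(c) Suppose $C$ takes the value $0$, as it does for identical vortices. Then the leaves with small $C>0$ admit no global canonical coordinates, even of action–angle type.

Part (c) shows that the singularities of the variables in [1] cannot in general be removed by a better choice of canonical variables.

For $N=4$, put $\sigma_2=\sum_{i<j}\Gamma_i\Gamma_j$ and $\sigma_4=\Gamma_1\Gamma_2\Gamma_3\Gamma_4$.

**Theorem 3 (tetrahedron).** The regular tetrahedron is stable if and only if all four circulations are equal, or

$$
\sigma_4>0\quad\text{and}\quad\sigma_2>6\sqrt{\sigma_4}. \tag{6}
$$

If the circulations are not all equal, the four eigenvalues of the linearization on the leaf are given by

$$
\lambda^2=-\tfrac3{64}\left(\sigma_2\pm6\sqrt{\sigma_4}\right). \tag{7}
$$

By the inequality of arithmetic and geometric means, circulations of one sign satisfy (6) unless they are all equal. So Theorem 3 contains Ohsawa's stability result.

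It also shows that **his condition is not necessary**. For $0<m\le1$, the tetrahedron with circulations $(1,1,-m,-m)$ is stable exactly when $m<5-2\sqrt6$. For example, $(10,10,-1,-1)$ is stable.

The octahedron has antipodal pairs, so it lies outside the coordinates of [8]. Place circulations $\Gamma_i^\pm$ at $\pm e_i$, for $i=1,2,3$, and put

$$
A_i=\Gamma_i^++\Gamma_i^-,\qquad D_i=\Gamma_i^+-\Gamma_i^-,\qquad P_i=\Gamma_i^+\Gamma_i^-.
$$

Assume all $A_i\ne0$. For $i\ne j$, put $b_{ij}=P_i(2A_j-A_i)/(2A_i)$.

**Theorem 4 (octahedron).**

(a) The regular octahedron is stable if the nine numbers $A_iA_j$ $(i<j)$ and $b_{ij}$ $(i\ne j)$ are positive.

(b) Suppose these nine numbers are nonzero, exactly $n_-$ of them are negative, and

$$
\Delta:=\sum_{i<j}\frac{D_i^2D_j^2}{A_iA_j}+\sum_{i\ne j}\frac{4P_i^2D_j^2}{A_i^2\,b_{ij}}\ne0.
$$

Put $\nu=n_-$ if $\Delta>0$, and $\nu=n_--1$ if $\Delta<0$. The octahedron is stable if $\nu=0$ and unstable if $\nu$ is odd.

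(c) For circulations of one sign, the octahedron is stable if $\max_i|A_i|<2\min_i|A_i|$. The constant $2$ cannot be increased.

Unlike Theorem 3, Theorem 4 is not a full classification. It makes no claim when $\nu$ is positive and even.

## 2. Proof of Theorem 1

The coordinates come from the classical fact that Möbius transformations act simply transitively on triples of distinct points. The $w_k$ are cross-ratios, and $(a,\sqrt h)$ is a point of hyperbolic $3$-space.

**The chart.** The rotations fixing the north pole act by $z\mapsto e^{\mathrm i\theta}z$. Hence (3) defines smooth functions on $\mathcal S$. Put $d=z_2-z_1\neq0$. Exactly one of these rotations makes $d>0$, and then

$$
z_k=(w_k-a)/\sqrt h .
$$

This formula gives a smooth inverse $\mathcal D\to\mathcal S$. It also gives $1+|z_k|^2=m_k/h$. Now (5) follows from the chordal distance formulas

$$
s_{ij}=\frac{4|z_i-z_j|^2}{(1+|z_i|^2)(1+|z_j|^2)},\qquad s_{iN}=\frac4{1+|z_i|^2}.
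$$

Minimality follows from invariance of domain.

**The first $N-1$ terms of the bracket.** Let $f,g$ be rotation-invariant functions. We evaluate (2) at a configuration with $x_N$ at the north pole. In the stereographic coordinate, the $k$th term is

$$
\frac{\mathrm i}{2\Gamma_k}(1+|z_k|^2)^2\left(f_{z_k}g_{\bar z_k}-f_{\bar z_k}g_{z_k}\right). \tag{8}
$$

Differentiating (3) gives, for $3\le j,k\le N-1$,

$$
\begin{aligned}
d\,\partial_{z_1}(h,a,w_j)&=(h,\ a-1,\ w_j-1),\\
d\,\partial_{z_2}(h,a,w_j)&=(-h,\ -a,\ -w_j),\\
d\,\partial_{z_k}(h,a,w_j)&=(0,\ 0,\ \delta_{jk}).
\end{aligned}
$$

These derivatives annihilate $\bar a$ and $\bar w_j$. So $f_{z_k}=d^{-1}Y_kf$ for all $k<N$. Since $(1+|z_k|^2)^2/|d|^2=m_k^2/h$, expression (8) is the $k$th term of (4).

**The last term.** Use the coordinate $\epsilon=1/z_N$. The map $z\mapsto1/z$ is a rotation, so (8) has the same form in this coordinate. We evaluate it at $\epsilon=0$.

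The map $z\mapsto(z+\bar\epsilon)/(1-\epsilon z)$ is a rotation that takes $z_N=1/\epsilon$ to the north pole. To first order it moves $z_k$ by $\epsilon z_k^2+\bar\epsilon$. By rotation invariance,

$$
f_\epsilon=Xf,\qquad X=\sum_{k<N}\left(z_k^2\partial_{z_k}+\partial_{\bar z_k}\right).
$$

We have $Xd=d(z_1+z_2)$, $X\bar d=0$ and $z_k=d(w_k-a)$. Therefore

$$
\begin{aligned}
Xh&=-h(z_1+z_2)=d\,(2a-1)h,\\
Xa&=z_1z_2/d=d\,a(a-1),\\
X\bar a&=-1/\bar d=-d\,h,\\
Xw_j&=w_j(z_j-z_2)=d\,w_j(w_j-1),\\
X\bar w_j&=0.
\end{aligned}
$$

Thus $f_\epsilon=d\,Y_Nf$. Since $|d|^2=1/h=m_N^2/h$, this gives the last term of (4). ∎

## 3. Proof of Theorem 2

We use three standard results on Hamiltonian actions of a compact connected group $G$.

1. For a free action, the symplectic leaves of the quotient are the connected components of the reduced spaces $J^{-1}(\mathcal O)/G$, where $\mathcal O$ ranges over coadjoint orbits [9].
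2. For a compact connected symplectic manifold, each nonempty reduced space has a unique open orbit-type stratum, which is connected and dense (Sjamaar–Lerman [11]). For nonzero momentum this follows from the zero case by the usual shifting trick.
3. Near a free orbit in $J^{-1}(0)$, the manifold is equivariantly symplectomorphic to a neighborhood of $G\times\{0\}$ in $T^*G\times\mathbb R^{2r}$ (the Marle–Guillemin–Sternberg normal form [9]).

**(a)** Call a configuration *axial* if all its points lie on one line through the origin. The image of $dJ$ is $\sum_ix_i^\perp$, so $dJ$ has rank $3$ at every non-axial configuration. This gives the stated dimensions. By fact 1, it remains to count components.

Fix $c\geq0$ such that $\{C=c^2\}\subset\mathcal S$ is nonempty. Let $X_c$ be the set of shapes of non-axial configurations with $|J|=c$, with collisions allowed. By fact 2 applied to $(S^2)^N$, it is a connected manifold. The level set is obtained from $X_c$ by deleting the closed set of collision shapes.

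Call a collision $x_i=x_j$ *exceptional* if $\Gamma_i+\Gamma_j=0$ and the other $N-2$ points form an axial configuration. At a non-axial, non-exceptional collision, the restriction of $J$ to $\{x_i=x_j\}$ still has rank $3$. These collisions therefore form submanifolds of codimension $2$ in $X_c$. The exceptional collision shapes lie on finitely many smooth arcs, parametrized by the angle between $x_i$ and the axis.

If $\dim X_c\ge4$, all the deleted pieces have codimension at least $2$. By transversality, the level set is connected.

The remaining cases are $N=3$, and $N=4$ with $c=0$. The momentum condition then says that $|\Gamma_1x_1+\Gamma_2x_2+\Gamma_3x_3|$ equals $c$ or $|\Gamma_4|$, respectively. In the second case it also determines $x_4$.

This is one affine equation for the three off-diagonal entries $t_{ij}$ of the Gram matrix $Z$ of $x_1,x_2,x_3$. So the admissible matrices $Z$ form a compact convex subset $K$ of a plane. Every $s_{ij}$ is a nonnegative affine function on $K$. Let $K'$ be the convex subset where all $s_{ij}>0$. With $V=\det(x_1,x_2,x_3)$, the level set is homeomorphic to

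$$
\{(Z,V):Z\in K',\ V^2=\det Z\}.
$$

It is connected if $\det Z$ vanishes somewhere on $K'$. Otherwise it has two components.

Suppose it has two components. Then $K$ has interior points, and its boundary is covered by the lines $\{s_{ij}=0\}$. So $K$ is a polygon with at least three edges.

An edge gives uncountably many collision shapes. There are only finitely many axial shapes, and only countably many non-exceptional collision shapes, since $\dim X_c\le2$. Hence each edge belongs to a pair with $\Gamma_i+\Gamma_j=0$, and different edges belong to different pairs. For $N=3$, three such pairs cannot exist.

For $N=4$, the complementary pair of each such pair satisfies $\Gamma_kx_k+\Gamma_lx_l=0$ on the edge, so $|\Gamma_k|=|\Gamma_l|$. Two of the three pairs share an index, and therefore all $|\Gamma_i|$ are equal. Up to scaling and relabeling there are two cases.

- For $(1,1,-1,-1)$, the relation $x_1+x_2=x_3+x_4$ gives $s_{13}=s_{24}$ and $s_{14}=s_{23}$. Only two lines are available, a contradiction.
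- For $(1,1,1,-1)$, we have $x_4=x_1+x_2+x_3$ and $t_{12}+t_{13}+t_{23}=-1$. Hence
$$
\det Z=2(1+t_{12})(1+t_{13})(1+t_{23})=\tfrac14s_{14}s_{24}s_{34}.
$$
This is positive on $K'$, and $K'$ contains the point with all $t_{ij}=-1/3$. So there are two components.

**(b)** A Casimir is constant on leaves, so only the exception in (a) needs an argument. The map $J$ is open on $M$. Hence every point of $\{C=0\}$ is the limit of a sequence whose $n$th term has $|J|=1/n$, for large $n$. By continuity, a Casimir takes the same value on both leaves.

Ohsawa's Casimirs are

$$
C_j=\operatorname{tr}\big[(\operatorname{diag}(\Gamma_i)\,\Phi^*\Phi)^j\big],
$$

where the columns $\varphi_i\in\mathbb C^2$ of $\Phi$ are unit Hopf lifts of the $x_i$. By cyclicity of the trace, $C_j$ is the trace of the $j$th power of

$$
\sum_i\Gamma_i\varphi_i\varphi_i^*=\frac12\begin{pmatrix}\Gamma+J^3&J^1-\mathrm iJ^2\\J^1+\mathrm iJ^2&\Gamma-J^3\end{pmatrix}.
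$$

The eigenvalues of this matrix are $(\Gamma\pm|J|)/2$.

**(c)** By fact 3, near a point with $C=0$ the space $\mathcal S$ is Poisson isomorphic to a neighborhood of the origin in $\mathfrak{so}(3)^*\times\mathbb R^{2N-6}$. There $C$ is the squared norm on the first factor. So every leaf with small $C>0$ contains a $2$-sphere of nonzero symplectic area, and its symplectic form is not exact. But a form $\sum_id\rho_i\wedge d\psi_i$ with real-valued $\rho_i$ is exact, even if the $\psi_i$ are angles. ∎

## 4. Three stability tests

Let $\zeta\in\mathcal S$ be a critical point of

$$
E=2H-\omega C+\text{const}
$$

for some real $\omega$, with the constant chosen so that $E(\zeta)=0$. The shape dynamics is the Hamiltonian flow of $E/2$, so $\zeta$ is an equilibrium. Let $B$ be the Hessian of $E$ at $\zeta$, and let $W=\ker dC(\zeta)$. If $J\ne0$, then $W$ is the tangent space of the leaf.

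**Lemma 5.**

(a) If $B|_W$ is definite, then $\zeta$ is stable.

(b) If $J\ne0$ and $B|_W$ is nondegenerate with odd index, then $\zeta$ is unstable.

(c) Suppose $J\ne0$ and $B|_W$ is semidefinite with one-dimensional kernel $\mathbb Rv$. Suppose there is $b\ne0$ such that $E=bt^3+O(t^4)$ along every smooth curve in the leaf starting at $\zeta$ with velocity $v$. Then $\zeta$ is unstable.

Part (a) is the energy–Casimir method, and (b) is the classical index-parity test. Part (c) is a Chetaev-type argument, of the kind Sokol'skii used for Hamiltonian equilibria with a zero frequency.

*Proof.* (a) For a suitable sign and large $\Lambda$, the conserved function $\pm E+\Lambda(C-C(\zeta))^2$ has a nondegenerate minimum at $\zeta$.

(b) The linearization on $W$ is the product of an invertible skew-symmetric matrix and the matrix of $B|_W$. It has negative determinant and even size. Hence it has a positive real eigenvalue.

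(c) Work on the leaf. Choose $F=\pm E$ with positive semidefinite Hessian. Take Darboux coordinates $(q,y)$ centered at $\zeta$, where $y$ includes the variable $p$ conjugate to $q$. After a linear symplectic change we may assume $\partial_q=\pm v$ at the origin, with the sign chosen so that $F(q,0)=-|b|q^3+O(q^4)$. Then

$$
F=Q(y)-|b|q^3+O\left(q^2|y|+|q||y|^2+|y|^3+q^4\right),
$$

where $Q$ is positive definite.

Use $q^2|y|\le\varepsilon|y|^2+q^4/(4\varepsilon)$. In a small ball $\mathcal U$, for some $c_0>0$, this gives

$$
F\ge c_0|y|^2-2|b||q|^3. \tag{9}
$$

On $\mathcal U\cap\{F<0\}$ we therefore have $|y|=O(|q|^{3/2})$. After shrinking $\mathcal U$, on this set

$$
\partial_qF=-3|b|q^2+O\left(|q||y|+|y|^2+|q|^3\right)\le-|b|q^2.
$$

A solution starting at $(q_0,0)$, with $q_0>0$ arbitrarily small, has $F\equiv-\eta<0$. While it stays in $\mathcal U$, inequality (9) gives $|q|^3\ge\eta/(2|b|)$. So $\dot p=\mp\frac12\partial_qF$ has constant sign and is bounded away from zero. The solution must leave $\mathcal U$. ∎

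## 5. Proof of Theorem 3

### Step 1. Local description

Write $s_{ij}=\frac83(1+u_{ij})$, so that the regular tetrahedron is $u=0\in\mathbb R^6$. For an edge $e=\{i,j\}$, put $\gamma_e=\Gamma_i\Gamma_j$. Define

$$
\alpha(u)=\sum_eu_e,\qquad\beta(u)=\sum_e\gamma_eu_e.
$$

Let $U=U(u)$ be the symmetric $4\times4$ matrix with off-diagonal entries $u_{ij}$ and zero diagonal. Let $\mathbf j=(1,1,1,1)^T$. The Gram matrix of the four vortices is

$$
\tfrac43\left(I-U-\tfrac14\mathbf j\mathbf j^T\right).
$$

For small $u$, this matrix has three eigenvalues near $4/3$. So it is the Gram matrix of vectors in $\mathbb R^3$ exactly when it is singular. It then determines the nearby shape, smoothly in $u$.

By the matrix determinant lemma, it is singular exactly when $\mathbf j^T(I-U)^{-1}\mathbf j=4$. Thus $\mathcal S$ is locally a smooth hypersurface in $\mathbb R^6$, with equation

$$
\alpha(u)+\tfrac12|U(u)\mathbf j|^2+O(|u|^3)=0. \tag{10}
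$$

We have $C=C(0)-\frac83\beta(u)$. Taking $\omega=3/8$ gives

$$
E=\sum_e\gamma_e\big(u_e-\ln(1+u_e)\big)=\frac12\sum_e\gamma_eu_e^2-\frac13\sum_e\gamma_eu_e^3+O(|u|^4). \tag{11}
$$

So $u=0$ is a critical point. In the notation of Section 4,

$$
B(u,u')=\sum_e\gamma_eu_eu'_e,\qquad W=\ker\alpha\cap\ker\beta.
$$

We regard $B$ as a form on all of $\mathbb R^6$.

If the circulations have one sign, then $B$ is positive definite and Lemma 5(a) gives stability. This includes the case of equal circulations.

From now on assume the circulations are not all equal. Then $\alpha$ and $\beta$ are independent. Also $J\ne0$, because $\sum_i x_i=0$ is the only linear relation among the vertices, up to scale. So $W$ is the four-dimensional tangent space of the leaf.

### Step 2. The spectrum

Put $V_{ijk}=\det(x_i,x_j,x_k)$. Equation (1) gives

$$
\dot s_{ij}=2\sum_{k\ne i,j}\Gamma_kV_{ijk}\left(\frac1{s_{jk}}-\frac1{s_{ik}}\right).
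$$

At the tetrahedron, $V_{123}^2=16/27$ and $V_{ijk}=\operatorname{sgn}(i,j,k,l)\,V_{123}$, where $l$ is the remaining index. The linearization is therefore $\dot u=\kappa Lu$, where $\kappa=\frac9{32}V_{123}$, so that $\kappa^2=3/64$, and

$$
(Lu)_{ij}=\sum_{k\ne i,j}\operatorname{sgn}(i,j,k,l)\,\Gamma_k(u_{ik}-u_{jk}).
$$

In particular,

$$
\begin{aligned}
(Lu)_{12}&=\Gamma_3(u_{13}-u_{23})+\Gamma_4(u_{24}-u_{14}),\\
(Lu)_{13}-(Lu)_{23}&=\Gamma_1(u_{13}-u_{12})+\Gamma_2(u_{23}-u_{12})+\Gamma_4(u_{14}+u_{24}-2u_{34}),\\
(Lu)_{24}-(Lu)_{14}&=\Gamma_1(u_{14}-u_{12})+\Gamma_2(u_{24}-u_{12})+\Gamma_3(u_{13}+u_{23}-2u_{34}).
\end{aligned}
$$

Apply the first line to $Lu$ and substitute the other two. With $\sum'$ denoting the sum over the edges $13,14,23,24$, we get

$$
\begin{aligned}
(L^2u)_{12}&={\sum}'\gamma_e(u_e-u_{12})+\gamma_{34}\left({\sum}'u_e-4u_{34}\right)\\
&=-\sigma_2u_{12}-6\gamma_{34}u_{34}+\beta(u)+\gamma_{34}\,\alpha(u).
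\end{aligned}
$$

Even permutations of the labels give the corresponding identity for every edge. Let $e^*$ be the edge opposite to $e$, and define $(Tu)_e=\gamma_{e^*}u_{e^*}$. Then

$$
L^2=-\sigma_2I-6T\quad\text{on }W. \tag{12}
$$

Since $\gamma_e\gamma_{e^*}=\sigma_4$, we have

$$
T^2=\sigma_4I,\qquad\alpha\circ T=\beta,\qquad\beta\circ T=\sigma_4\alpha.
$$

So $T$ preserves $W$. It has trace zero on $\mathbb R^6$ and on $\mathbb R^6/W$, and hence on $W$. Its eigenvalues on $W$ are therefore $\pm\sqrt{\sigma_4}$, each twice.

The spectrum of a linear Hamiltonian system is invariant under $\lambda\mapsto-\lambda$. So (12) proves (7).

If $\sigma_4<0$, then $\lambda^2$ is not real. If $\sigma_4>0$ and $\sigma_2<6\sqrt{\sigma_4}$, one value of $\lambda^2$ is positive. In both cases some eigenvalue has positive real part, and the tetrahedron is unstable.

### Step 3. Stability with mixed signs

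It remains to treat two positive and two negative circulations with $\sigma_2\ge6\rho$, where $\rho=\sqrt{\sigma_4}>0$. Now $B$ has two positive and four negative squares on $\mathbb R^6$.

Let $\mathbf 1=(1,\dots,1)$ and $g=(1/\gamma_e)_e$. Then $\beta=B(\mathbf 1,\cdot)$ and $\alpha=B(g,\cdot)$. So $W$ is the $B$-orthogonal complement of the plane spanned by $\mathbf 1$ and $g$. The matrix of $B$ in this basis of the plane is

$$
\begin{pmatrix}\sigma_2&6\\6&\sigma_2/\sigma_4\end{pmatrix}. \tag{13}
$$

If $\sigma_2>6\rho$, this matrix is positive definite. The plane then accounts for both positive squares of $B$, so $B|_W$ is negative definite. Lemma 5(a) gives stability.

### Step 4. The boundary case

Suppose $\sigma_2=6\rho$, still with mixed signs. Put $v=\rho g-\mathbf 1$. This vector is nonzero because some $\gamma_e$ is negative. By (13), it is $B$-orthogonal to $\mathbf 1$ and $g$. Hence $v\in W$ and $B(v,v)=0$.

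Since $B(\mathbf 1,\mathbf 1)>0$, the form $B$ has one positive and four negative squares on $\mathbf 1^\perp$. Inside this Lorentzian space, $W$ is the orthogonal complement of the null vector $v$. Therefore $B|_W$ is negative semidefinite with kernel $\mathbb Rv$.

Let $u(t)=tv+t^2r+O(t^3)$ be any smooth curve in the leaf with initial velocity $v$. Constancy of $C$ and equation (10) give

$$
\beta(r)=0,\qquad\alpha(r)=-\tfrac12|U(v)\mathbf j|^2.
$$

Using $\gamma_ev_e=\rho-\gamma_e$, we obtain

$$
B(v,r)=\rho\,\alpha(r)-\beta(r)=-\tfrac\rho2|U(v)\mathbf j|^2,
$$

$$
\sum_e\gamma_ev_e^3=\rho|v|^2-B(v,v)=\rho|v|^2.
$$

Substitution in (11) gives

$$
E(u(t))=-\rho\left(\tfrac12|U(v)\mathbf j|^2+\tfrac13|v|^2\right)t^3+O(t^4).
$$

The cubic coefficient is strictly negative. By Lemma 5(c), the tetrahedron is unstable. This completes all cases. ∎

## 6. Proof of Theorem 4

Take $\omega=1/2$. Up to a constant, a pair of vortices with inner product $t$ contributes to $E$ the product of their circulations times

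$$
\phi(t)=-t-\ln(1-t).
$$

Here $\phi(t)=t^2/2+O(t^3)$ and $\phi'(-1)=-1/2$.

Write the vortices as

$$
x_i^\pm=\pm\left(\sqrt{1-|\xi_i^\pm|^2}\;e_i+\xi_i^\pm\right),\qquad\xi_i^\pm\perp e_i.
$$

Define $\eta_i$ and $\delta_i$ by $\xi_i^\pm=\eta_i\pm(\Gamma_i^\mp/A_i)\delta_i$. A second subscript $j$ will denote the $e_j$-component. For $i\ne j$ and signs $s,s'$,

$$
x_i^s\cdot x_j^{s'}=ss'(\xi_{ij}^s+\xi_{ji}^{s'})+O(|\xi|^2),\qquad x_i^+\cdot x_i^-=-1+\tfrac12|\delta_i|^2+O(|\xi|^4).
$$

So the octahedron is a critical point of $E$. With $\theta_{ij}=\eta_{ij}+\eta_{ji}$, its Hessian is

$$
\begin{aligned}
B&=\sum_{i<j}\sum_{s,s'}\Gamma_i^s\Gamma_j^{s'}(\xi_{ij}^s+\xi_{ji}^{s'})^2-\frac12\sum_iP_i|\delta_i|^2\\
&=\sum_{i<j}A_iA_j\theta_{ij}^2+\sum_{i\ne j}b_{ij}\delta_{ij}^2.
\end{aligned} \tag{14}
$$

The second equality uses

$$
\sum_s\Gamma_i^s(\xi^s_{ij}-\eta_{ij})=0,\qquad\sum_s\Gamma_i^s(\xi^s_{ij}-\eta_{ij})^2=\frac{P_i}{A_i}\delta_{ij}^2.
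$$

The nine forms $\theta_{ij}$ $(i<j)$ and $\delta_{ij}$ $(i\ne j)$ vanish simultaneously exactly on infinitesimal rotations. They are therefore coordinates on the tangent space of $\mathcal S$. Part (a) now follows from (14) and Lemma 5(a).

For (b), we have $J=\sum_iD_ie_i$ and $dJ=\sum_i\big(D_i\eta_i+2P_i\delta_i/A_i\big)$. Hence

$$
\tfrac12dC=\sum_{i<j}D_iD_j\theta_{ij}+\sum_{i\ne j}\frac{2P_iD_j}{A_i}\delta_{ij}.
$$

Write $\frac12dC=B(v,\cdot)$. By (14), $B(v,v)=\Delta\ne0$. In particular $J\ne0$, and the tangent space is the $B$-orthogonal sum $W\oplus\mathbb Rv$. Thus $B|_W$ is nondegenerate with index $\nu$. Lemma 5(a) and (b) prove part (b).

The first assertion of (c) follows from (a). For sharpness, take

$$
(A_1,A_2,A_3)=(2+\varepsilon,\ 1,\ \tfrac32),\qquad(D_1,D_2,D_3)=(1,0,0),\qquad0<\varepsilon<1.
$$

All six circulations are positive, and $\max_iA_i/\min_iA_i=2+\varepsilon$. Among the nine coefficients in (14), only $b_{12}$ is negative. The only nonzero terms of $\Delta$ involve $b_{21}$ and $b_{31}$, so $\Delta>0$. Hence $\nu=1$, and the octahedron is unstable. ∎
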